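\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Late-time fate of the universe in ${\bf SO(1,1)}$ dark energy model with general and exponential potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the late-time behavior of the $SO(1,1)$ (hessence) dark
energy model from the exact field equations. For an arbitrary
potential and non-interacting matter, the initial data that lead to a
Big Rip or a little rip have measure zero. For every positive
decreasing potential with $\Phi^2V\to0$ as $\Phi\to0$, there is a
critical hypersurface of initial data. It separates the solutions that
end as quintessence from those that reach $\Phi=0$ at a finite scale
factor. The critical universe tends to de Sitter space if $V$ is
bounded. If $V$ is unbounded and grows no faster than
$\Phi^{-2+\delta}$, it meets a Big Rip exactly when
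$\int_0d\Phi/(\Phi\sqrt V)$ converges. For
$V=V_0e^{-\beta\Phi^\alpha}$ we obtain the late-time critical solutions
for every $\alpha>0$. They are all phantom if and only if
$\alpha\le4$. Contrary to an earlier claim, they are unstable.
\end{abstract}

\maketitle

The expansion of the universe is accelerating \cite{Riess}, and recent
data leave room for dark energy whose equation of state passes below
$-1$ \cite{DESI}. Such a phantom component can drive the scale factor
and the Hubble parameter to infinity, either in a finite time (Big Rip)
\cite{Caldwell} or in an infinite time (little rip) \cite{Frampton}.
For one scalar field with negative kinetic energy, a bounded potential
leads to de Sitter expansion \cite{Faraoni}, and an integral test on
the potential decides the Big Rip when $w\to-1$ \cite{Kujat}. The
$SO(1,1)$ model \cite{WeiTian}, also known as hessence \cite{WCZ}, is a
hyperbolic analogue of spintessence \cite{Boyle}. It obtains $w<-1$
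from a conserved charge.

The published conclusions on the future of this model disagree. For
$V=V_0e^{-\beta\Phi^\alpha}$ with $\alpha\le2$, Y.-H. Wei \cite{Wei1}
constructed approximate phantom solutions that tend to de Sitter space,
and argued that they are stable. By the same method he found a Big Rip
for $V\propto\Phi^{-n}$ with $0<n<2$ \cite{Wei2,Wei3}. It is called
unstable in \cite{Wei3}, without an analysis of perturbations. On the
other hand, H. Wei and Cai \cite{WeiCai} concluded from a phase-space
analysis that the phantom phase is transient and that a Big Rip never
occurs. Alimohammadi and Mohseni Sadjadi \cite{AS} extended the
analysis of fixed points to general potentials. The last two works use
$1/\Phi$ as a variable. The solutions of \cite{Wei1,Wei2,Wei3} have
$\Phi\to0$, so they run to infinity in that phase space.

Our aim is to settle the question by global arguments. We prove four
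statements, labelled (I)--(IV) below. The first holds for any potential
and gives the sense in which the Big Rip is avoided. The second and
third classify all solutions for decreasing potentials. The fourth
proves that the solutions of \cite{Wei1} exist, extends them to all
$\alpha>0$ with matter included, and finds the exact range in which
they are phantom. We then show that they are unstable.

We set $8\pi G=1$ and write $\phi_1=\Phi\cosh\theta$,
$\phi_2=\Phi\sinh\theta$ with $\Phi>0$. The homogeneous equations are
\cite{WeiTian}
\begin{equation}
3H^2=\rho=\rho_\Phi+\rho_m,\qquad
\ddot\Phi+3H\dot\Phi+\frac{c^2}{a^6\Phi^3}+V'(\Phi)=0,\qquad
\dot\theta=\frac{c}{a^3\Phi^2},\label{eom}
\end{equation}
\begin{equation}
\rho_\Phi=K+V,\qquad p_\Phi=K-V,\qquad
K=\frac12\dot\Phi^2-\frac{c^2}{2a^6\Phi^2}.\label{K}
\end{equation}
Here $V$ is of class $C^2$ on $(0,\infty)$ and $\rho_m$ is a given
function of $a$. The charge $c$ is nonzero, and we take $c>0$ by
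reversing $\theta$ if necessary. When $\rho_\Phi>0$, the barotropic
index is $\gamma_\Phi=1+w_\Phi=2K/\rho_\Phi$, so the field is phantom
exactly when $K<0$. With $N=\ln a$, the field equation gives
$d\rho_\Phi/dN=-6K=6(V-\rho_\Phi)$, that is,
\begin{equation}
\rho_\Phi(N)=e^{-6(N-N_0)}\rho_\Phi(N_0)
+6\int_{N_0}^Ne^{-6(N-N')}V\,dN'.\label{avg}
\end{equation}
Below, $C$ denotes a positive constant that may depend on the solution
and may change from line to line, and $f\simeq g$ means $f/g\to1$.

We first note that, while $H>0$, the field never returns to a minimum
that it has left. Suppose that $\dot\Phi<0$ just before $t_1$ and that
$\dot\Phi(t_1)=0$. Then $\ddot\Phi(t_1)\ge0$. If $\ddot\Phi(t_1)=0$,
Eq.~(\ref{eom}) gives $\dddot\Phi(t_1)=6Hc^2/(a^6\Phi^3)>0$, which
would make $\dot\Phi$ positive just before $t_1$. Thus
$\Phi_1=\Phi(t_1)$ is a strict local minimum. Define
\begin{equation}
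F=\frac12\dot\Phi^2+V+\frac{c^2}{2a^6}
\left(\frac1{\Phi_1^2}-\frac1{\Phi^2}\right),\qquad
\dot F=-3H\dot\Phi^2-\frac{3Hc^2}{a^6}
\left(\frac1{\Phi_1^2}-\frac1{\Phi^2}\right).
\end{equation}
This function starts from $V(\Phi_1)$ and decreases strictly while
$\Phi>\Phi_1$. A return to $\Phi_1$ would require $F\ge V(\Phi_1)$, so
it cannot happen. Hence, if $\inf\Phi=0$ along an expanding solution,
$\dot\Phi$ stays negative once it is negative, and $\Phi$ decreases to
zero.

Call a solution a \emph{rip} if $H$ stays positive, $a\to\infty$ and
$H$ is unbounded. This includes the Big Rip and the little rip.

\medskip
\noindent{\bf(I)} \emph{Let $V$ be any $C^2$ potential, and let
$\rho_m(a)$ be any $C^1$ function that is bounded above for $a\ge1$;
it may include a curvature term. For each $c$, the data
$(\Phi,\dot\Phi)$ at $a=1$ that lead to a rip have Lebesgue measure
zero. If $V$ is bounded above on $(0,1]$, there is no rip at all.}
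\medskip

To prove this we use the canonical measure of Gibbons, Hawking and
Stewart \cite{GHS}. Put $P=a^3\dot\Phi$. With $N$ as time,
Eq.~(\ref{eom}) is Hamiltonian in $(\Phi,P)$, with Hamiltonian
\begin{equation}
6a^3H=\left[12\left(\frac{P^2}{2}-\frac{c^2}{2\Phi^2}
+a^6V+a^6\rho_m\right)\right]^{1/2}.
\end{equation}
The evolution from $N=0$ to any later $N$ is therefore one-to-one and
preserves area in the $(\Phi,P)$ plane, wherever it is defined.

Consider a rip, and let $y=1/(a^2\Phi)$. From
$d\rho_\Phi/dN\le3c^2a^{-2}y^2$ we get
\begin{equation}
H(N)^2\le C\Big(1+\max_{[0,N]}y^2\Big).\label{Hy}
\end{equation}
So $y$ is unbounded and $\inf\Phi=0$, and $\Phi$ eventually decreases
to zero. If $V$ is bounded above on $(0,1]$, then (\ref{avg}) bounds
$H$. This contradiction proves the last assertion.

In general, there are arbitrarily large $N_j$ with
$y(N_j)=\max_{[0,N_j]}y\ge1$. For $N_j\le N\le N_j+1$ the decrease of
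$\Phi$ gives $y(N)\ge e^{-2}\max_{[0,N]}y$. On these intervals,
therefore,
\begin{equation}
\Phi\le e^2a^{-2},\qquad H\le\frac{C}{a^2\Phi}.
\end{equation}
Since $\Phi$ is eventually monotone,
$\int^\infty\Phi^{-3/4}|d\Phi/dN|\,dN$ is finite. Thus
$|d\Phi/dN|\le\Phi^{3/4}$ outside a set of $N$ of finite length. On the
rest of the intervals, $|P|=a^3H|d\Phi/dN|\le Ca\Phi^{-1/4}$. It
follows that, for a set of $N$ of infinite length, $(\Phi,P)$ lies in
\begin{equation}
S_N=\left\{0<\Phi\le e^2a^{-2},\ |P|\le a^{5/4}\Phi^{-1/4}\right\},
\qquad {\rm area}(S_N)=\tfrac83e^{3/2}e^{-N/4}.
\end{equation}
For any initial datum, let $L$ be the length of the set of $N\ge0$ at
which its solution is defined and lies in $S_N$. Area preservation and
Tonelli's theorem give
\begin{equation}
\int L\,d\Phi\,dP\le\int_0^\infty{\rm area}(S_N)\,dN<\infty .
\end{equation}
Hence $L$ is finite almost everywhere. Every rip has $L=\infty$, and
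(I) follows.

From now on the universe is flat, and we assume
\begin{equation}
V>0,\qquad V'<0,\qquad \rho_m=Ma^{-3\gamma_m},\quad M\ge0,\quad
0<\gamma_m\le2,\label{hyp}
\end{equation}
with $H>0$ and $\rho_\Phi>0$ initially. This covers the potentials of
\cite{Wei1,Wei2,Wei3}. Define
\begin{equation}
r=a^6\rho_\Phi,\qquad k=a^6K,\qquad
T=\frac12a^6\dot\Phi^2=k+\frac{c^2}{2\Phi^2}.
\end{equation}
The field equation gives
\begin{equation}
dr=V\,d(a^6),\qquad dk=-a^6\,dV.\label{rk}
\end{equation}
Thus $r$ increases. Since $a^6\rho_m$ does not decrease, $a^3H$
increases too. So $\rho_\Phi$ and $H$ stay positive, and $a^3$ grows at
least linearly in $t$.

There are now three kinds of solution. We call a solution
\emph{escaping} if $\inf\Phi>0$. In that case
$d\rho_\Phi/dN\le Ca^{-6}$, so $H$ and $\dot\Phi$ are bounded, the
solution exists for all future time, and $a\to\infty$. Otherwise $\Phi$
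eventually decreases to zero. We call the solution \emph{plunging} if
$a$ stays bounded, in which case it ends in a finite time. We call it
\emph{critical} if $a\to\infty$. Only a critical solution can be a rip.

\medskip
\noindent{\bf(II)} \emph{Assume (\ref{hyp}).}

\emph{(a) Every solution has at most one phantom era. An escaping
solution has $\Phi\to\infty$, and $w_\Phi>-1$ from some time on.}

\emph{(b) Fix $M$ and the initial values of $a$, $\Phi$ and
$\dot\Phi<0$. If the solution with charge $c_2$ is not escaping, then
every solution with charge $c_1>c_2$ is plunging.}

\emph{(c) If $\Phi^2V\to0$ as $\Phi\to0$, critical solutions exist.
Near any critical datum with $\dot\Phi<0$, the critical data form the
graph of a continuous function $c=c_*(a,\Phi,\dot\Phi)$. The solutions
escape for $c<c_*$ and plunge for $c>c_*$.}
\medskip

For (a) we use the null components $u=\Phi e^\theta$ and
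$v=\Phi e^{-\theta}$. They obey the same equation,
\begin{equation}
\frac{d}{dt}(a^3\dot u)=\mu a^3u,\qquad
\frac{d}{dt}(a^3\dot v)=\mu a^3v,\qquad
\mu=-\frac{V'}{\Phi}>0,\label{uv}
\end{equation}
and they satisfy
\begin{equation}
K=\frac12\dot u\dot v,\qquad \dot uv-u\dot v=\frac{2c}{a^3}>0.
\label{wr}
\end{equation}
Each of $\dot u$ and $\dot v$ can change sign only once, from negative
to positive, and $\dot u$ does so first. The phantom era is the single
interval on which $\dot v<0<\dot u$. Once $\dot v\ge0$, both $u$ and
$v$ increase forever, so the solution escapes and has $K>0$ afterwards.

Conversely, suppose that an escaping solution has $\dot v<0$ at all
times. If also $\dot u<0$ at all times, then $\Phi$ decreases and
$v=\Phi^2/u$ is bounded away from zero. If not, then $K<0$ from some
time on, so $\rho_\Phi$ increases and $\int^\infty a^{-3}dt$ is finite.
Then $\theta$ converges. So does $\Phi^2$, because
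$|\dot uv+u\dot v|<2c/a^3$ in the phantom era. In both cases $\Phi$
stays in a compact subset of $(0,\infty)$ and $v$ is bounded away from
zero. Equation (\ref{uv}) then makes $a^3\dot v$ grow at least linearly
in $t$, a contradiction. Thus \emph{a solution escapes if and only if
$\dot v>0$ at some time}.

If $\Phi$ were bounded on an escaping solution, (\ref{uv}) and the
bound on $H$ would give $d(a^3\dot u)/dN\ge a^3/C$ at late times. Then
$u\to\infty$ while $v$ increases, which contradicts the boundedness of
$\Phi^2=uv$. Since $\Phi$ eventually increases, it tends to infinity.
This proves (a).

For (b) we use $\sigma=\Phi_0-\Phi$ as time, where $\Phi_0$ is the
initial value. While $\dot\Phi<0$,
\begin{equation}
\frac{dN}{d\sigma}=\sqrt{\frac{r+a^6\rho_m}{6T}},\qquad
\frac{dr}{d\sigma}=6Va^6\frac{dN}{d\sigma},\qquad
\frac{dT}{d\sigma}=\frac{c^2}{\Phi^3}-a^6|V'|.\label{sys}
\end{equation}
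Solution 2 is not escaping, so it obeys (\ref{sys}) for all
$0\le\sigma<\Phi_0$. Initially $N_1=N_2$, $T_1=T_2$ and $r_1<r_2$. For
small $\sigma>0$, Eq.~(\ref{sys}) then gives
\begin{equation}
N_1<N_2,\qquad r_1<r_2,\qquad T_1>T_2 .\label{cone}
\end{equation}
As long as (\ref{cone}) holds, (\ref{sys}) shows that each of the three
differences grows. These inequalities also keep solution 1 regular,
with $\dot\Phi<0$. They therefore hold for all $0<\sigma<\Phi_0$, and
\begin{equation}
T_1-T_2\ge\frac{c_1^2-c_2^2}{2}
\left(\frac1{\Phi^2}-\frac1{\Phi_0^2}\right).\label{gap}
\end{equation}
In particular, solution 1 does not escape.

Suppose that solution 1 is critical. Then so is solution 2, by
(\ref{cone}). On any critical solution, the first equation in
(\ref{sys}) integrates to
\begin{equation}
a^{-3}=\int_0^\Phi\sqrt{\frac{3\rho}{2T}}\;d\Phi .\label{vol}
\end{equation}
The quantity $E=\frac12\dot\Phi^2+V$ satisfies $E\ge\rho_\Phi$ and
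$dE/d\sigma\le c^2/(a^6\Phi^3)$. For solution 1, Eq.~(\ref{gap}) gives
$T\ge\Phi^{-2}/C$. Using the inequality for $E$ and Eq.~(\ref{vol}) in
turn, we find for small $\Phi$
\begin{equation}
\begin{split}
a^{-3}\le C\ &\Rightarrow\ E\le C\Phi^{-2}\ \Rightarrow\
a^{-3}\le C\Phi\ \Rightarrow\ E\le C|\ln\Phi|\le C\Phi^{-1}\\
&\Rightarrow\ a^{-3}\le C\Phi^{3/2}\ \Rightarrow\ E\le C .
\end{split}
\end{equation}
So $V(0^+)$ is finite, and (\ref{avg}) shows that $\rho\to V(0^+)$ on
both solutions. By (\ref{rk}), $k$ decreases when $\Phi$ does, so
$T_2\le C+c_2^2/(2\Phi^2)$. Together with (\ref{gap}), this gives
$\liminf T_1/T_2\ge c_1^2/c_2^2>1$. Equation (\ref{vol}) now yields
$a_1^{-3}<a_2^{-3}$ for small $\Phi$, contrary to (\ref{cone}). Hence
solution 1 plunges, and (b) is proved.

For (c), let $W(\Phi)=\sup_{0<x\le\Phi}x^2V(x)$, which is continuous
and tends to zero with $\Phi$. We claim that a solution plunges if at
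some time
\begin{equation}
\dot\Phi<0,\qquad
e^{6\Phi}a^6\left[6W(\Phi)+\Phi^2\rho_m\right]<3c^2.\label{plunge}
\end{equation}
Let $\bar\Phi$ and $\bar N$ be the values at that time. As long as
$\dot\Phi<0$ and $N-\bar N\le\bar\Phi$, Eq.~(\ref{plunge}) implies
\begin{equation}
6T-r-a^6\rho_m=5r+\frac{3c^2}{\Phi^2}-6a^6V-a^6\rho_m>0 .
\end{equation}
So $\dot\Phi$ cannot vanish and $dN/d\sigma<1$, which gives
$N-\bar N\le\bar\Phi-\Phi<\bar\Phi$. Both conditions persist, $a$ stays
bounded, and the claim follows. Every plunging solution satisfies
(\ref{plunge}) near its end. The plunging data therefore form an open
set. The escaping data also form an open set, by the criterion
$\dot v>0$.

Now fix $c$, $M$ and a real number $k_0$, and choose $\hat a$ with
$\hat a^6V(1)>2|k_0|$. Consider the data
\begin{equation}
\Phi=\Phi_0,\qquad\dot\Phi<0,\qquad k=k_0,\qquad a=a_0\ge\hat a .
\label{shoot}
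\end{equation}
For small $\Phi_0$ they have $T>0$ and $\rho_\Phi>V(1)/2$, and the
datum with $a_0=\hat a$ satisfies (\ref{plunge}). For large $a_0$, the
last equation in (\ref{sys}) forces $T$ to vanish before $\Phi$ reaches
$\Phi_0/2$, so the solution escapes. The interval $a_0\ge\hat a$ is not
a union of two disjoint nonempty open sets. Hence some $a_0$ gives a
critical solution.

Finally, take a critical datum with $\dot\Phi<0$ and charge $c_*$. By
(b), for small $\eta>0$ the charge $c_*-\eta$ escapes and the charge
$c_*+\eta$ plunges. By openness, this remains true for nearby
$(a,\Phi,\dot\Phi)$. A critical charge lies between the two, and it is
unique by (b). It depends continuously on the data because $\eta$ is
arbitrary. This completes the proof of (II).

We turn to the future of the critical universe.

\medskip
\noindent{\bf(III)} \emph{Assume (\ref{hyp}) and consider a critical
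solution. If $V(0^+)$ is finite, the solution exists for all future
time, with $3H^2\to V(0^+)$ and $w_\Phi\to-1$. If $V(0^+)=\infty$ and
$\Phi^{2-\delta}V$ is bounded near zero for some $0<\delta<2$, the
solution is eventually phantom and $H\to\infty$. It ends in a Big Rip
if}
\begin{equation}
\int_0^1\frac{d\Phi}{\Phi\sqrt{V(\Phi)}}<\infty,\label{test}
\end{equation}
\emph{and in a little rip otherwise.}
\medskip

The first assertion follows from (\ref{avg}). For the second, start at
a time when $\dot\Phi<0$, so that $V$ increases with $N$. Equation
(\ref{rk}) gives $k\to-\infty$, so the field becomes phantom. Equation
(\ref{avg}) gives
\begin{equation}
(1-e^{-6})V|_{N-1}\le\rho\le C+V|_N .
\end{equation}
Thus $H\to\infty$, and the lifetime $\int dN/H$ is finite exactly when
$\int^\infty dN/\sqrt V$ is finite.

It remains to relate $N$ to $\Phi$. On any critical solution,
$T\le C\Phi^{-2}$ and $\rho\ge1/C$, so (\ref{vol}) gives
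\begin{equation}
a^6\le C\Phi^{-4}.\label{upper}
\end{equation}
A critical solution never satisfies (\ref{plunge}), and here
$W\le C\Phi^\delta$. Hence $a^6\ge\Phi^{-\delta}/C$. Together these
bounds say that $e^{-6N/\delta}/C\le\Phi\le Ce^{-3N/2}$. If either
bound is inserted into the monotone function $V$, the integral
$\int^\infty dN/\sqrt V$ converges exactly when (\ref{test}) holds.
This proves (III).

For example, $V=[\ln(e+1/\Phi)]^p$ gives a Big Rip for $p>2$ and a
little rip for $0<p\le2$. For $V=V_0\Phi^{-n}$ with $0<n<2$, the Big
Rip of \cite{Wei2,Wei3} is realized by exact solutions, so ``measure
zero'' in (I) cannot be replaced by ``empty''. For $n\ge2$ there is no
rip. Indeed, a critical solution would have $dT/d\sigma\le-\Phi^{-3}$
at late times, and $T$ would become negative.

We now take the exponential potential
\begin{equation}
V=V_0e^{-\beta\Phi^\alpha},\qquad V_0,\alpha,\beta>0,\qquad
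H_m=\sqrt{V_0/3}.\label{pot}
\end{equation}
By (I), no solution is a rip. By (II) and (III), critical solutions
exist for every $\alpha$, and they have $H\to H_m$. The escaping
solutions have $\Phi\to\infty$, and so $H\to0$ by (\ref{avg}). The
critical solutions are therefore the only ones that tend to de Sitter
space.

\medskip
\noindent{\bf(IV)} \emph{For the potential (\ref{pot}), every critical
solution satisfies}
\begin{equation}
\begin{aligned}
a^6\Phi^{\alpha+2}&\to\frac{c^2}{\alpha\beta V_0}&&(0<\alpha<2),\\
a^3\Phi^2&\to\frac c\nu,\quad
\nu=\sqrt{\left(\tfrac34+2\beta\right)V_0}&&(\alpha=2),\\
a^3\Phi^2&\to\frac{2c}{3H_m}&&(\alpha>2),
\end{aligned}\label{asy}
\end{equation}
\emph{and its barotropic index obeys}
\begin{equation}
\gamma_\Phi\simeq
\begin{cases}
-\alpha\beta\,\Phi^\alpha&(0<\alpha<2),\\[2pt]
-\dfrac{2\alpha\beta}{4-\alpha}\,\Phi^\alpha&(2\le\alpha<4),\\[6pt]
-8\beta\,\Phi^4\ln(1/\Phi)&(\alpha=4).
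\end{cases}\label{gam}
\end{equation}
\emph{For $\alpha>4$, $a^6\gamma_\Phi$ has a finite limit, and both
signs of this limit occur. Thus all critical solutions are phantom at
late times if and only if $\alpha\le4$.}
\medskip

Consider first $\alpha<2$. Put $\ell=\ln(1/\Phi)$ and
\begin{equation}
g=\frac{\dot\Phi^2}{\Phi^2\dot\theta^2},\qquad
B=\frac{\mu}{\dot\theta^2}=\frac{\alpha\beta Va^6\Phi^{\alpha+2}}{c^2}.
\end{equation}
Equation (\ref{sys}) becomes
\begin{equation}
\frac{dg}{d\ell}=2(1-B-g),\qquad
\frac{dN}{d\ell}=H\sqrt{\frac{B}{\mu g}},\qquad
\frac{d\ln B}{d\ell}=6\frac{dN}{d\ell}-(\alpha+2)+\alpha\beta\Phi^\alpha .
\label{gB}
\end{equation}
Here $\mu=\alpha\beta V\Phi^{\alpha-2}$ tends to infinity, and
$\mu\ge\mu_1e^{(2-\alpha)(\ell-\ell_1)}$ for $\ell\ge\ell_1$, where
$\mu_1=\mu(\ell_1)$.

Fix a small $\eta>0$, and suppose that $B\le1-2\eta$ at some late time
$\ell_1$. As long as $B\le1-\eta$, the first equation in (\ref{gB})
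gives $g\ge\eta(1-e^{-2(\ell-\ell_1)})$. The second then gives
$N-N(\ell_1)\le C_\eta\mu_1^{-1/2}$, with $C_\eta$ independent of
$\ell_1$. The third gives $B\le(1-2\eta)\exp(6C_\eta\mu_1^{-1/2})$,
which is less than $1-\eta$ if $\ell_1$ is late enough. These bounds
then hold forever and $N$ stays bounded, which is impossible on a
critical solution. Hence $\liminf B\ge1$, and the first equation gives
$g\to0$.

Next, $d\ln B/d\ell\ge-(\alpha+2)$. If $B\ge1+2\eta$ at a late time,
then $B\ge1+\eta$ on an $\ell$-interval of fixed length. Over this
interval $g$ drops by a fixed amount, which is impossible since $g$ is
positive and tends to zero. So $B\to1$, and
\begin{equation}
K=-\tfrac12(1-g)\Phi^2\dot\theta^2
\simeq-\tfrac12\alpha\beta V_0\Phi^\alpha .
\end{equation}
This proves (\ref{asy}) and (\ref{gam}) for $\alpha<2$. It also derives
the dominance of the coupling energy over the kinetic energy, which was
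assumed in \cite{Wei1}.

For $\alpha=2$, both $\dot u/u$ and $\dot v/v$ solve
$\dot x=\mu-3Hx-x^2$, with $\mu\to2\beta V_0$ and $H\to H_m$. The
limiting right-hand side has the roots $\lambda_\pm=-\frac32H_m\pm\nu$,
with $\lambda_-<0<\lambda_+$. Outside arbitrarily small neighborhoods
of the roots, $\dot x$ is eventually negative above $\lambda_+$,
positive between the roots and negative below $\lambda_-$. In the last
region $x$ reaches $-\infty$ in a finite time. A solution that exists
for all late times therefore tends to one of the roots.

Since $\dot v<0$, we have $\dot v/v\to\lambda_-$. Suppose that also
$\dot u/u\to\lambda_-$. Then
$\dot\theta=\frac12(\dot u/u-\dot v/v)\to0$, while
\begin{equation}
\frac{\ddot\theta}{\dot\theta}=-3H-\frac{\dot u}{u}-\frac{\dot v}{v}
\to2\nu>0 .
\end{equation}
This is impossible because $\dot\theta>0$. So $\dot u/u\to\lambda_+$,
$\dot\theta\to\nu$ and
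$K\simeq\frac12\lambda_+\lambda_-\Phi^2=-\beta V_0\Phi^2$, as claimed.

For $\alpha>2$, Eq.~(\ref{rk}) gives
\begin{equation}
k=k_0-\alpha\beta\int_\Phi^{\Phi_0}a^6V\Phi^{\alpha-1}\,d\Phi .
\label{kint}
\end{equation}
By (\ref{upper}), the integrand is at most $C\Phi^{\alpha-5}$. Hence
$k=o(\Phi^{-2})$ and $T\simeq c^2/(2\Phi^2)$. Equation (\ref{vol}) now
gives $a^{-3}\simeq3H_m\Phi^2/(2c)$, which is (\ref{asy}). Inserting
this into (\ref{kint}) yields (\ref{gam}) for $2<\alpha\le4$.

For $\alpha>4$ the integral converges, so $k$ has a finite limit
$k_\infty$ and $a^6\gamma_\Phi\to2k_\infty/V_0$. To obtain both signs,
take the critical solutions found from (\ref{shoot}) with $k_0=\pm1$.
For small $\Phi_0$ they satisfy $T\le c^2/\Phi^2$, and
$\rho\ge V(1)/2$ by (\ref{avg}). The constant in (\ref{upper}) is then
independent of $\Phi_0$, so $|k_\infty-k_0|\le C\Phi_0^{\alpha-4}$.
This is less than $1$ for small $\Phi_0$, and (IV) is proved.

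For $\alpha\le2$, the limits (\ref{asy}) agree with \cite{Wei1}. The
coefficients in (\ref{gam}) differ from those found there, because that
work evaluates the coupling energy without the factor $1/2$ in
(\ref{K}).

We can now decide the stability. By (II), an arbitrarily small change
of the initial $\dot\theta$ turns a critical solution into an escaping
or a plunging one. \emph{The de Sitter solutions are therefore unstable
for all $\alpha$ and $\beta$, already under homogeneous perturbations.}
The opposite conclusion in \cite{Wei1} comes from holding $\dot\theta$
fixed, which gives the squared mass $V''+\dot\theta^2$. On a fixed
background, conservation of the charge requires
$\delta\dot\theta=-2\dot\theta\,\delta\Phi/\Phi$. The squared mass is
then $V''-3\dot\theta^2$. On a critical solution with $\alpha<2$, this
is asymptotic to $-(\alpha+2)\mu$ and tends to $-\infty$.

On the plunging side of the critical hypersurface, (\ref{avg}) shows
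that $H$ and $K$ have finite limits as $\Phi\to0$. So does
$\dot H=-K-\frac12\gamma_m\rho_m$. Since
$\Phi|\dot\Phi|\simeq c/a^3$, the term $\dot V$ in
$\dot K=-6HK-\dot V$ behaves as $\Phi^{\alpha-2}$. For $\alpha<2$,
$\ddot H$ therefore diverges in a finite time. This singularity is of
type IV \cite{NOT}, in the broad sense that $a$, $\rho$ and $p$ remain
finite.

For $\alpha=2$, the equations (\ref{uv}) are regular at $uv=0$, with
$V=V_0e^{-\beta uv}$ and $\mu=2\beta V$. The solution can thus be
continued into the region $\phi_1^2<\phi_2^2$, which lies outside the
scope of (I). \emph{Every plunging solution that has become phantom
then ends in a Big Rip.} By continuity, this applies to all plunging
solutions sufficiently close to a critical one.

To see this, note that $\dot u>0$ persists and that $v$ crosses zero
with $\dot v<0$, by (\ref{wr}). Afterwards (\ref{uv}) keeps
$u,\dot u>0$ and $v,\dot v<0$. So $\zeta=-uv$ is positive and
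increasing, $0<\rho_\Phi<V$, and $\rho_\Phi$ increases. Put
$J=a^3\dot\zeta$ and $R=a^3H$. Then
\begin{equation}
\frac{d\zeta}{dN}=\frac JR,\qquad
\frac{dJ}{dR}=\frac{4(V-\rho_\Phi)+4\beta V\zeta}
{V+(1-\gamma_m/2)\rho_m},\qquad
\frac\zeta C\le\frac{dJ}{dR}\le4+4\beta\zeta .
\end{equation}
The upper bound gives $d\zeta/dN\le C+4\beta\zeta$. Thus $V$ and $H$
are bounded for bounded $N$, and the solution continues to $a=\infty$.
Then $R\to\infty$, and the lower bound gives $\liminf d\zeta/dN>0$. So
$V=V_0e^{\beta\zeta}$ grows at least exponentially in $N$, and by
(\ref{avg}) so does $H$. The lifetime $\int dN/H$ is finite, as
claimed.

In summary, the earlier conclusions on the $SO(1,1)$ model describe
different parts of its phase space. The phantom de Sitter and Big Rip
solutions of \cite{Wei1,Wei2,Wei3} exist, but they lie on a critical
hypersurface. The transient phantom phase of \cite{WeiCai} describes
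one side of that hypersurface. On the other side the field reaches
$\Phi=0$ in a finite time. Within the domain $\Phi>0$, a rip requires
exceptional initial data for every potential, although singularities at
a finite scale factor can occur for open sets of data. For the
exponential potential, the phantom approach to de Sitter space holds on
every critical solution exactly when $\alpha\le4$, and it is never an
attractor. We have treated homogeneous fields and matter that interacts
with them only through gravity. The direct couplings considered in
\cite{WeiCai,AS} are not covered by these proofs.

\end{document}
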